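\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title[Accessibility of derived-from-Anosov systems: a short proof]{A short proof of accessibility for derived-from-Anosov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\Fc}{\mathcal{F}^c}
\newcommand{\Fu}{\mathcal{F}^u}
\newcommand{\Fcs}{\mathcal{F}^{cs}}
\newcommand{\Fcu}{\mathcal{F}^{cu}}
\newcommand{\lam}{\lambda}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hammerlindl and Shi that a $C^{1+\alpha}$ partially hyperbolic diffeomorphism of the 3-torus in an Anosov homotopy class is either accessible or Anosov. An averaging argument replaces the study of periodic orbits.
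\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A diffeomorphism $f$ of $\bbT^3$ is \emph{partially hyperbolic} if the tangent bundle is a sum $E^s\oplus E^c\oplus E^u$ of continuous $Df$-invariant line bundles and, for some Riemannian metric, the inequalities
\[
\|Df|_{E^s}\|<\|Df|_{E^c}\|<\|Df|_{E^u}\|
\qquad\text{and}\qquad
\|Df|_{E^s}\|<1<\|Df|_{E^u}\|
\]
hold at each point. The bundles $E^s$ and $E^u$ are tangent to the stable and unstable foliations. The \emph{accessibility class} of a point consists of the points that can be reached from it along finitely many stable and unstable arcs, and $f$ is \emph{accessible} if there is only one class. We call $f$ \emph{derived-from-Anosov} if its linear part $A\in\mathrm{GL}(3,\bbZ)$ is hyperbolic.

The study of these systems goes back to Ma\~n\'e's robustly transitive example \cite{Mane}. Their invariant foliations were described by Brin, Burago and Ivanov \cite{BBI}, Hammerlindl \cite{Ham}, Potrie \cite{Pot}, and Hammerlindl and Potrie \cite{HP}. In the volume-preserving case, Hammerlindl and Ures \cite{HU} showed that a non-accessible system is topologically conjugate to $A$, and Gan and Shi \cite{GS} showed that it is Anosov. Hammerlindl and Shi then removed the assumption on the volume.

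\begin{thm}[Hammerlindl--Shi \cite{HS}]\label{thm:main}
Every $C^{1+\alpha}$ partially hyperbolic derived-from-Anosov diffeomorphism of $\bbT^3$ which is not Anosov is accessible.
\end{thm}

The purpose of this paper is to give a simpler proof. We obtain the theorem in the following form, where $h$ is the Franks semiconjugacy from $f$ to $A$ and $\lam_c$ is the eigenvalue of $A$ of intermediate modulus.

\begin{thm}\label{thm:rigid}
Let $f$ be a $C^{1+\alpha}$ partially hyperbolic derived-from-Anosov diffeomorphism of $\bbT^3$ which is not accessible. Then $h$ is a homeomorphism, and there is $C\ge1$ such that
\[
C^{-1}|\lam_c|^k\le\|Df^k|_{E^c(x)}\|\le C|\lam_c|^k
\qquad\text{for all $x\in\bbT^3$ and $k\in\bbZ$.}
\]
In particular, $f$ is Anosov.
\end{thm}

This form also follows from \cite{HS} together with \cite{GS}, so it is only the proof that is new.

The proof in \cite{HS} works on a minimal lamination tangent to $E^s\oplus E^u$. It uses the measure of maximal entropy and Pesin theory to find periodic points with contracting center. It then shows that all periodic points of the lamination have the same center exponent, by a Diophantine estimate adapted from Gan and Shi \cite{GS}, who attribute the idea to Gogolev. A theorem of Bonatti, Gan and Yang \cite{BGY} makes the lamination a hyperbolic attractor, and a volume argument shows that the attractor is the whole torus. Related rigidity results have since been obtained for maps assumed to be Anosov \cite{GSXZ,GoS} and for endomorphisms of $\bbT^2$ \cite{GX}.

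None of these steps is needed here. We consider a single quantity, the length of the preimage under $h$ of a linear center segment. On average over the torus, this length is proportional to the size of the segment. If $|\lam_c|<1$, it follows that the forward iterates of most center arcs have bounded distortion, and this controls a stable holonomy of any length on one well-chosen arc. When $f$ is not accessible, $h$ turns stable and unstable holonomies into translations. Since translations commute, the control passes from the chosen arc to all arcs. Preimages of segments of equal size therefore have comparable lengths, and the theorem follows.

Several ingredients come from earlier work. Like \cite{HS}, we start from the known structure of the foliations and of $h$, recalled in Theorem \ref{thm:background}. Section \ref{sec:univ} condenses arguments from \cite{RHRHU}, \cite[\S6]{HU} and \cite[\S2]{HS}. Lemma \ref{lem:local} is a weak form of a known theorem on holonomies. That the two holonomies should be played against each other is already the idea of \cite{GS,HS}, and the use of an expectation to find intervals with bounded distortion is familiar from the work of Deroin, Kleptsyn and Navas \cite{DKN} on group actions on the circle. Our contribution is the argument formed by Lemmas \ref{lem:mean} and \ref{lem:pair} and Section \ref{sec:rigidity}. Apart from Theorem \ref{thm:background} and the H\"older continuity of $E^c$, everything is proved below.

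\vskip2mm
\noindent{\bf Organization of the paper:} Section \ref{sec:univ} shows that, without accessibility, $h$ carries the stable and unstable holonomies to translations. Section \ref{sec:length} gives estimates on center arcs which hold with or without accessibility. Section \ref{sec:rigidity} combines the two to prove Theorem \ref{thm:rigid}.

\section{Accessibility classes on the universal cover}\label{sec:univ}

Let $f$ be partially hyperbolic and derived-from-Anosov. We lift $f$, the metric and the foliations to $\bbR^3$ and keep the same notation for the lifts. Distance is denoted by $d$, and the length of an arc $I$ by $|I|$.

The matrix $A$ has three real eigenvalues of distinct moduli \cite[\S3]{HP}. Theorem \ref{thm:rigid} is unchanged when $f$ is replaced by $f^{-1}$, so we assume that they satisfy
\[
|\lam_s|<|\lam_c|<1<|\lam_u|,
\]
and we put $\lam=|\lam_c|$. Choose corresponding eigenvectors $e^s,e^c,e^u$ and write $v=v^se^s+v^ce^c+v^ue^u$ for $v\in\bbR^3$. We take the eigenvectors so long that
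\begin{equation}\label{eq:box}
\bbZ^3+\{v:\ |v^s|,|v^c|,|v^u|\le1\}=\bbR^3 .
\end{equation}
The characteristic polynomial of $A$ is a monic cubic with constant term $\pm1$ and no root $\pm1$, so it is irreducible over $\mathbb{Q}$. Hence each eigenline is dense in $\bbT^3$. We use this in two forms: $\bbR e^s+\bbZ^3$ is dense in $\bbR^3$, and $\{(z^s,z^c):z\in\bbZ^3\}$ is dense in $\bbR^2$.

The following facts hold for $C^1$ diffeomorphisms and do not involve accessibility. They are collected in \cite[\S2.2]{GSXZ}.

\begin{thm}[\cite{Franks,Ham,Ures,Pot,HP}]\label{thm:background}
There is a continuous surjection $h=h^se^s+h^ce^c+h^ue^u:\bbR^3\to\bbR^3$ such that $h\circ f=A\circ h$ and $h(x+z)=h(x)+z$ for $z\in\bbZ^3$. There are invariant foliations $\Fcs$, $\Fcu$, $\Fc$ tangent to $E^s\oplus E^c$, $E^c\oplus E^u$, $E^c$. They have the following properties.
\begin{enumerate}
\item The leaves of $\Fcs$, $\Fcu$ and $\Fc$ are the level sets of $h^u$, $h^s$ and $(h^s,h^u)$ respectively.
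\item The stable foliation $\Fs$ subfoliates $\Fcs$, and each of its leaves meets each leaf of $\Fcu$ exactly once. The unstable foliation $\Fu$ subfoliates $\Fcu$, and each of its leaves meets each leaf of $\Fcs$ exactly once.
\item The center leaves are quasi-isometrically embedded lines: there is $Q_0$ such that $|I|\le Q_0\,d(x,y)+Q_0$ for each center arc $I$ with endpoints $x,y$.
\item Each fiber of $h$ is a point or a compact center arc.
\end{enumerate}
\end{thm}

Since $h-\mathrm{id}$ is periodic, it is bounded and $h$ is uniformly continuous. By (1) and (4), $h^c$ maps each center leaf onto $\bbR$ with connected fibers, and is thus monotone on it. We order each center leaf so that $h^c$ is non-decreasing. If $x$ and $y$ lie on one unstable leaf, then $A^{-k}(h(x)-h(y))$ is bounded for $k\ge0$, so $h(x)-h(y)\in\bbR e^u$. Thus $h^c$ is constant on unstable leaves.

By (1) and (2), $h^s$ maps each stable leaf homeomorphically onto $\bbR$, and $h^u$ does the same on each unstable leaf. We may therefore define flows $S^a$ and $U^b$ on $\bbR^3$ by
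\begin{align*}
S^a(x)&\in\Fs(x), & h^s(S^a(x))&=h^s(x)+a,\\
U^b(x)&\in\Fu(x), & h^u(U^b(x))&=h^u(x)+b.
\end{align*}
They commute with integer translations, and the accessibility classes in $\bbR^3$ are the orbits of the group that they generate.

The stable leaves vary continuously and $h^s$ is strictly monotone on them. So $S^a(x)$, and the length of the stable arc from $x$ to $S^a(x)$, are continuous in $(a,x)$. By periodicity, this length is bounded when $a$ is bounded. The map $S^a$ adds $(a,0)$ to $(h^s,h^u)$, so it sends each center leaf homeomorphically onto a center leaf. It preserves the order on these leaves because $h^c\circ S^a-h^c$ is bounded. The same remarks apply to $U^b$, which adds $(0,b)$ to $(h^s,h^u)$.

\begin{prop}\label{prop:section}
If $f$ is not accessible, then some accessibility class $L\subset\bbR^3$ meets each center leaf exactly once.
\end{prop}

\begin{proof}
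Given a center leaf $F$, let $P_F(x)=U^bS^a(x)$, where $a$ and $b$ are chosen so that this point is in $F$. Then $P_F$ is a continuous retraction of $\bbR^3$ onto $F$ which keeps each point in its class. In particular, every class meets $F$.

Suppose that a class $K$ contains distinct points $x,y$ of $F$. Then
\[
y=U^{b_N}S^{a_N}\cdots U^{b_1}S^{a_1}(x)
\qquad\text{with}\qquad \sum a_i=\sum b_i=0 .
\]
Multiplying all the $a_i$ and $b_i$ by a parameter in $[0,1]$ gives a path from $x$ to $y$ in $K\cap F$. So $K$ contains a non-empty open arc $I\subset F$. Any $x'\in K$ is sent into $I$ by some composition $T$ of the two flows, and $(P_F\circ T)^{-1}(I)$ is a neighborhood of $x'$ contained in $K$. Hence $K$ is open.

If all classes were open, there would be only one, since $\bbR^3$ is connected. Then $f$ would be accessible on $\bbT^3$.
\end{proof}

\begin{prop}\label{prop:translation}
If $f$ is not accessible, then for all $a,b\in\bbR$,
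\[
h\circ S^a=h+ae^s\qquad\text{and}\qquad h\circ U^b=h+be^u .
\]
\end{prop}

\begin{proof}
It remains only to show that $h^c$ is constant on accessibility classes. Take $L$ from Proposition \ref{prop:section} and $x_0\in L$ with $h^s(x_0)=0$, and define the continuous function $g(a)=h^c(S^a(x_0))$. Every point of $L$ has the form $U^bS^a(x_0)$, so the function
\[
G=h^c-g\circ h^s
\]
vanishes on $L$. It is non-decreasing along center leaves. Hence a point with $G>0$ lies above $L$ on its center leaf, and a point with $G<0$ lies below $L$. The two flows preserve $L$ and the order on center leaves, and therefore
\begin{equation}\label{eq:sign}
\text{$G$ does not take both signs on any accessibility class.}
\end{equation}
We apply this three times.

First, for $z\in\bbZ^3$, the values of $G$ on the class $L+z$ are
\[
z^c-\bigl(g(a+z^s)-g(a)\bigr),\qquad a\in\bbR .
\]
If $g(a_1+r)-g(a_1)<t<g(a_2+r)-g(a_2)$ for some $a_1,a_2,r,t$, then any $z$ with $(z^s,z^c)$ close enough to $(r,t)$ contradicts \eqref{eq:sign}. So $g(a+r)-g(a)$ does not depend on $a$. As $g$ is continuous, $g(a)=\theta a+g(0)$ for some $\theta\in\bbR$.

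Second, the values of $G$ on the class $f(L)$ are
\[
\lam_cg(a)-g(\lam_sa)=\theta(\lam_c-\lam_s)a+(\lam_c-1)g(0),\qquad a\in\bbR .
\]
So \eqref{eq:sign} forces $\theta=0$, and $G=h^c-g(0)$.

Third, suppose that $h^c(x)<h^c(y)$ for two points of a class $K$. Choose $z\in\bbZ^3$ with $h^c(x)<g(0)-z^c<h^c(y)$. Then $G$ takes both signs on the class $K+z$, contrary to \eqref{eq:sign}.
\end{proof}

\section{Lengths of center arcs}\label{sec:length}

From now on $f$ is $C^{1+\alpha}$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$ for a constant $C$ that depends only on $f$, the metric and the chosen eigenvectors.

We begin with two standard estimates. First, there is $Q\ge1$ such that
\begin{equation}\label{eq:chord}
|I|\le Q\,d(x,y)\qquad\text{for each center arc $I$ with endpoints $x,y$.}
\end{equation}
This holds for long arcs by Theorem \ref{thm:background}(3), for short arcs by the uniform continuity of $E^c$, and for the remaining arcs by compactness.

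Second, the bundle $E^c$ is H\"older continuous \cite{BP,HPS}. So $\log\|Df|_{E^c}\|$ is H\"older continuous, say with exponent $\beta\in(0,1]$ and constant $H$. The ratio $|f^n(I)|/|I|$ is the value of $\|Df^n|_{E^c}\|$ at some point of $I$. Hence any two center arcs $I,I'$ of positive length satisfy
\begin{equation}\label{eq:distortion}
\left|\log\frac{|f^n(I)|}{|I|}-\log\frac{|f^n(I')|}{|I'|}\right|
\le H\sum_{k=0}^{n-1}\bigl(\diam f^k(I\cup I')\bigr)^\beta .
\end{equation}
The same estimate holds for $f^{-1}$, with its own constants. This is the only use of the $C^{1+\alpha}$ hypothesis.

The next lemma says that short holonomies are Lipschitz. They are in fact $C^1$; see \cite{PSW,Brown,Saghin}. The Lipschitz bound has a brief proof, which we include.

\begin{lemma}\label{lem:local}
For every center arc $I$ and every $|a|\le1$,
\[
|S^a(I)|\asymp|I|\asymp|U^a(I)| .
\]
\end{lemma}

\begin{proof}
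We may assume $|I|>0$. It is enough to bound $|I'|/|I|$ from above for $I'=S^a(I)$. The lower bound then follows by using $S^{-a}$, and the case of $U^a$ by using $f^{-1}$.

The arcs $f^k(I)$ and $f^k(I')$ are opposite sides of a quadrilateral $R_k$ whose other two sides are stable arcs. Let $\delta_k$ be the total length of these stable sides. Then $\delta_k\le C_0\nu^k$ for uniform constants $C_0$ and $\nu<1$, and \eqref{eq:chord} gives
\[
|f^k(I')|\le Q\bigl(|f^k(I)|+\delta_k\bigr).
\]
Thus, whenever $|f^k(I)|<\delta_k$, we have $\diam R_k\le(2Q+2)C_0\nu^k$.

The inequality $|f^k(I)|<\delta_k$ cannot hold for all $k$. Indeed, there is $\rho<1$ such that $\|Df|_{E^s(x)}\|\le\rho\|Df|_{E^c(y)}\|$ whenever $x$ and $y$ are close enough. So $\diam R_k\to0$ would imply $\delta_k/|f^k(I)|\to0$.

Let $n\ge0$ be the first time at which $|f^n(I)|\ge\delta_n$. Then $|f^n(I')|\le2Q|f^n(I)|$, and the sum in \eqref{eq:distortion} is bounded by a fixed geometric series. Hence
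\[
\frac{|I'|}{|I|}\asymp\frac{|f^n(I')|}{|f^n(I)|}\le2Q .\qedhere
\]
\end{proof}

For $v\in\bbR^3$ and $t\ge0$, define
\[
J(v,t)=\{v+re^c:\ |r|\le t/2\},\qquad
I(v,t)=h^{-1}(J(v,t)),\qquad
\ell(v,t)=|I(v,t)| .
\]
The set $I(v,t)$ is a compact center arc, and it has positive length if $t>0$. We do not yet know that $h$ is injective, so $\ell(v,0)$ may also be positive. The semiconjugacy gives
\[
f^k(I(v,t))=I(A^kv,\lam^kt).
\]
For fixed $t$, the function $\ell(\cdot,t)$ is $\bbZ^3$-periodic. It is bounded, by \eqref{eq:chord} and the boundedness of $h-\mathrm{id}$. For $t>0$ it is bounded away from zero, by the uniform continuity of $h$. In particular,
\begin{equation}\label{eq:unit}
\ell(v,3)\asymp1 .
\end{equation}
Integrals below are taken with respect to the Haar probability measure on $\bbT^3$, which is invariant under translations and under $A$.

\begin{lemma}\label{lem:mean}
Each function $\ell(\cdot,t)$ is upper semicontinuous, and there is $\kappa>0$ such that
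\[
\int_{\bbT^3}\ell(v,t)\,dv=\kappa t\qquad\text{for all $t\ge0$.}
\]
\end{lemma}

\begin{proof}
Let $v_j\to v$. The arcs $I(v_j,t)$ lie in a compact set, have bounded lengths, and are tangent to the continuous bundle $E^c$. So every subsequence has a further subsequence converging in the $C^1$ sense, and the limit is a subarc of $I(v,t)$. This proves upper semicontinuity, and with it measurability.

Denote the integral by $m(t)$. A center leaf contains at most countably many disjoint arcs of positive length. So $\ell(\cdot,0)$ vanishes outside a countable subset of each line parallel to $e^c$, and $m(0)=0$ by Fubini's theorem. Cutting a segment in two gives
\[
\ell(v,t+t')=\ell\bigl(v-\tfrac{t'}2e^c,t\bigr)+\ell\bigl(v+\tfrac t2e^c,t'\bigr)-\ell\bigl(v+\tfrac{t-t'}2e^c,0\bigr),
\]
and integrating gives $m(t+t')=m(t)+m(t')$. Being additive and non-decreasing, $m$ is linear. It is non-zero by \eqref{eq:unit}.
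\end{proof}

We can now find two arcs, in any prescribed relative position, on which all forward iterates of $f$ have bounded distortion.

\begin{lemma}\label{lem:pair}
For every $w\in\bbR^3$ there is $p\in\bbR^3$ with the following property. If $q\in\{p,\,p+w\}$, $t>0$ and $J(v,t)\subset J(q,3)$, then
\[
\ell(v,t)\asymp\frac{\ell(A^kv,\lam^kt)}{\ell(A^kq,3\lam^k)}\qquad\text{for all $k\ge0$.}
\]
The implied constant does not depend on $w$.
\end{lemma}

\begin{proof}
Let
\[
D(q)=\sum_{k\ge0}|f^k(I(q,3))|^\beta=\sum_{k\ge0}\ell(A^kq,3\lam^k)^\beta .
\]
By Jensen's inequality and Lemma \ref{lem:mean},
\[
\int_{\bbT^3}D(q)\,dq\le\sum_{k\ge0}(3\kappa\lam^k)^\beta=:M<\infty .
\]
The function $p\mapsto D(p)+D(p+w)$ therefore has integral at most $2M$. Choose $p$ where its value is at most $2M$. For $q\in\{p,\,p+w\}$, apply \eqref{eq:distortion} to the nested arcs $I(v,t)\subset I(q,3)$. The right side is at most $HD(q)\le2HM$, so
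\[
\frac{\ell(v,t)}{\ell(q,3)}\asymp\frac{\ell(A^kv,\lam^kt)}{\ell(A^kq,3\lam^k)} .
\]
The lemma follows from \eqref{eq:unit}.
\end{proof}

\section{Rigidity along the center}\label{sec:rigidity}

In this section $f$ is not accessible. By Proposition \ref{prop:translation},
\[
U^bS^a(I(v,t))=I(v+ae^s+be^u,t).
\]
Lemma \ref{lem:local} and periodicity then give, for all $v\in\bbR^3$ and $t>0$,
\begin{equation}\label{eq:short}
\ell(v+ae^s+be^u+z,t)\asymp\ell(v,t)
\qquad\text{if $|a|,|b|\le1$ and $z\in\bbZ^3$.}
\end{equation}
The main step is to remove the bound on $a$.

\begin{prop}\label{prop:long}
For all $v\in\bbR^3$, $w\in\bbR e^s$ and $0<t\le1$,
\[
\ell(v+w,t)\asymp\ell(v,t).
\]
\end{prop}

\begin{proof}
Let $p$ be the point that Lemma \ref{lem:pair} associates to $w$. By \eqref{eq:box}, we can write
\[
p-v=ae^s+re^c+be^u+z\qquad\text{with $|a|,|r|,|b|\le1$ and $z\in\bbZ^3$.}
\]
By \eqref{eq:short}, adding $ae^s+be^u+z$ to $v$ changes both $\ell(v,t)$ and $\ell(v+w,t)$ by bounded factors. We may therefore assume that $v=p-re^c$. Then
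\[
J(v,t)\subset J(p,3)\qquad\text{and}\qquad J(v+w,t)\subset J(p+w,3).
\]
Choose $k\ge0$ so large that $A^kw=a'e^s$ with $|a'|\le1$. Then
\[
\ell(v,t)
\asymp\frac{\ell(A^kv,\lam^kt)}{\ell(A^kp,3\lam^k)}
\asymp\frac{\ell(A^kv+A^kw,\lam^kt)}{\ell(A^kp+A^kw,3\lam^k)}
\asymp\ell(v+w,t).
\]
The first and last comparisons come from Lemma \ref{lem:pair}. The middle one is \eqref{eq:short}, applied to the numerator and to the denominator. None of the constants depends on $w$ or $k$.
\end{proof}

\begin{prop}\label{prop:lipschitz}
For all $v\in\bbR^3$ and $0<t\le1$, we have $\ell(v,t)\asymp t$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:long} and periodicity, there is a uniform constant $C$ such that $\ell(v',t)\ge C^{-1}\ell(v,t)$ for all $v'$ in the dense set $v+\bbR e^s+\bbZ^3$. By upper semicontinuity, the inequality holds for all $v'\in\bbR^3$. Since $v$ is also arbitrary, $\ell(v,t)\asymp\ell(v',t)$ for all $v$ and $v'$. Now integrate over $v'$ and use Lemma \ref{lem:mean}.
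\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rigid} and \ref{thm:main}]
Letting $t\to0$ in Proposition \ref{prop:lipschitz} shows that every fiber of $h$ has length zero. So $h$ is bijective, and it induces a homeomorphism of $\bbT^3$.

Fix $x\in\bbR^3$ and $k\ge0$, and let $v=h(x)$. For $0<t\le1$, the same proposition gives
\[
\frac{|f^k(I(v,t))|}{|I(v,t)|}=\frac{\ell(A^kv,\lam^kt)}{\ell(v,t)}\asymp\lam^k .
\]
As $t\to0$, the arc $I(v,t)$ shrinks to $x$, and so $\|Df^k|_{E^c(x)}\|\asymp\lam^k$. Since $E^c$ is one-dimensional, the estimate for $k<0$ follows by taking inverses. As $\lam<1$, the bundle $E^s\oplus E^c$ is uniformly contracted, and $f$ is Anosov.
\end{proof}

\end{document}
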